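\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Vb{{\mathbb V}}
\def\G{{\mathcal G}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{keywords}{Keywords}
\newtheorem*{msc}{MSC 2020}
\numberwithin{equation}{section}

\begin{document}

\title{First-passage percolation on 1-dimensional graphs\\ without renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahlberg proved that travel times on essentially 1-dimensional periodic graphs obey a law of large numbers, a central limit theorem, a law of the iterated logarithm and a Donsker theorem. We give a short proof, for the same graphs and under the same moment conditions, that uses no regeneration. Since each level of the graph is connected, travel times between levels are almost additive. One weak limit in $L^2$ then produces a martingale with stationary increments that stays within bounded distance of the centred travel time between levels.

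We also recover Ahlberg's expansions of the mean and the variance, with exponentially small errors, by computing their second differences. Both arguments extend to the length of the shortest geodesic.

\begin{keywords}
First-passage percolation, martingale approximation, almost additive processes.
\end{keywords}

\begin{msc}
60K35, 60F05, 60G42.
\end{msc}
\end{abstract}

\section{Introduction}

In first-passage percolation, which goes back to \citet{hamwel65}, the edges of a graph are given random weights, and one studies the resulting distance between far-apart vertices; see \citet{adh17} for a survey. For graphs that are periodic in one direction and have a finite cross-section, \citet{A15} proved that this distance obeys the classical limit theorems for random walks. He also determined its mean and variance up to errors that vanish in the limit. The purpose of this paper is to give a simpler proof of these results.

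Ahlberg cuts the graph at random vertices through which all optimal paths must pass. His proof has to construct these vertices, show that the pieces between them are i.i.d., estimate the moments of the pieces, and undo a random change of index. We cut at deterministic levels instead. The cost of a cut is at most the weight of one level, and this inequality is all the geometry that the limit theorems require. Forced vertices appear only afterwards, in the finer results on the mean, the variance and the length of geodesics. Even there, no renewal sequence is constructed.

\paragraph{The model}

We work with the class of graphs introduced by \citet{A15}.

\begin{df}
Let $\G_n$, $n\in\Z$, be copies of one finite connected graph, with vertex sets $\Vb_n=\{v_{n,1},\ldots,v_{n,K}\}$, and let $J\subset\{1,\ldots,K\}^2$ be nonempty. The graph $\G$ obtained by joining $v_{n,i}$ to $v_{n+1,j}$, for all $n\in\Z$ and $(i,j)\in J$, is called an \emph{essentially 1-dimensional periodic graph}. We call $\Vb_n$ \emph{level $n$}, and the subgraph induced by the levels $a,\ldots,b$ the \emph{slab} $[a,b]$.
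\end{df}

The edges of $\G$ carry non-negative i.i.d.\ weights $\tau_e$, whose distribution is not a point mass. The weight of a path is the sum of the weights along it. For nonempty finite sets of vertices $U$ and $V$, the \emph{travel time} $T(U,V)$ is the infimum of the weights of paths from $U$ to $V$. Paths may repeat vertices, which does not affect $T$. Throughout, we fix a nonempty finite set of vertices $I$ and an index $i\in\{1,\ldots,K\}$.

\paragraph{Background}

A central limit theorem was proved by \citet{schlemm11} for the ladder with exponential weights. \citet{chadey13} proved one on product graphs, whose cross-section may even grow, assuming more than two moments. Cutting at deterministic levels, as in our Lemma~\ref{lma:cut}, is also the starting point of their work. The regenerative method has recently been used by \citet{deykim26} on spread-out line graphs, where it also gives stable limits.

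The arguments closest to ours come from random walks on groups. Approximation by a martingale with stationary increments is due to \citet{gordin69}. \citet{bjohar11} showed that a quasimorphism along a random walk, which is additive up to a uniformly bounded error, stays after centring within bounded distance of such a martingale. They deduced a central limit theorem, a law of the iterated logarithm, and the criterion for non-degeneracy that we use in Lemma~\ref{lma:sigma}. Our Proposition~\ref{prop:mart} adapts their idea to square integrable errors, and replaces their construction through biharmonic functions by a single weak limit. Obtaining stationary increments by averaging over translates is familiar from \citet{liggett85} and \citet{damhan14}. Finally, \citet[Theorem 4.2]{matsis20} proved a central limit theorem for almost additive processes with square integrable errors, using the Efron--Stein inequality and a multiscale decomposition. Together with Lemma~\ref{lma:cut}, their theorem gives another route to the Gaussian limit in Theorem~\ref{thm:LLNCLT}. None of these results is used below.

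\paragraph{The limit theorems}

The following three theorems are due to \citet{A15}. The constants $\mu$ and $\sigma$ are finite and strictly positive, and depend only on $\G$ and the weight distribution.

\begin{thm}[Law of large numbers]\label{thm:LLN}
If $\E[\tau_e]<\infty$, then $T(I,v_{n,i})/n\to\mu$ almost surely. If $\E[\tau_e^r]<\infty$ for some $r\geq1$, then the variables $(T(I,v_{n,i})/n)^r$, $n\geq1$, are uniformly integrable, and the convergence holds in $L^r$.
\end{thm}

\begin{thm}[Central limit theorem]\label{thm:LLNCLT}
If $\E[\tau_e^2]<\infty$, then $(T(I,v_{n,i})-\mu n)/(\sigma\sqrt n)$ converges in distribution to a standard normal variable.
\end{thm}

\begin{thm}[Law of the iterated logarithm]\label{thm:LIL}
If $\E[\tau_e^2]<\infty$, then the set of limit points of the sequence
$$
\frac{T(I,v_{n,i})-\mu n}{\sigma\sqrt{2n\log\log n}},\qquad n\geq3,
$$
is almost surely $[-1,1]$, and its upper and lower limits are $1$ and $-1$.
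\end{thm}

The functional form of the central limit theorem is Theorem~\ref{thm:Donsker}.

\paragraph{Monotonicity and geodesics}

Ahlberg proved the next result with errors $o(1)$. We call a sequence \emph{exponentially small} if it is $O(e^{-\kappa n})$ for some $\kappa>0$.

\begin{thm}\label{thm:moments}
There are constants $C,C'\in\R$ and $\kappa>0$ such that
\begin{enumerate}[\quad a)]
\item $\E[T(I,v_{n,i})]=\mu n+C+O(e^{-\kappa n})$, if $\E[\tau_e]<\infty$;
\item $\Var\big(T(I,v_{n,i})\big)=\sigma^2n+C'+O(e^{-\kappa n})$, if $\E[\tau_e^2]<\infty$.
\end{enumerate}
In particular, the mean and the variance are strictly increasing for large $n$.
\end{thm}

A \emph{geodesic} from $U$ to $V$ is a self-avoiding path from $U$ to $V$ of weight $T(U,V)$. When there are several, we take one with fewest edges, which is the rule suggested by Ahlberg. Its number of edges is denoted by $N(U,V)$.

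\begin{thm}\label{thm:N}
Without any moment condition, there are finite constants $\mu_N\geq1$ and $\sigma_N\geq0$ such that Theorems~\ref{thm:LLN} and~\ref{thm:moments} hold with $N,\mu_N,\sigma_N$ in place of $T,\mu,\sigma$. If $\sigma_N>0$, then so do Theorems~\ref{thm:LLNCLT}, \ref{thm:LIL} and~\ref{thm:Donsker}. If $\sigma_N=0$, as happens for $\G=\Z$, then $(N(I,v_{n,i})-\mu_Nn)/\sqrt n\to0$ almost surely.
\end{thm}

\paragraph{Outline}

The martingale is constructed in Section~\ref{sec:additive}, and the limit theorems are read off in Section~\ref{sec:limits}. These two sections form the complete proof of the main results. Theorem~\ref{thm:moments} is proved in Section~\ref{sec:moments}, and Theorem~\ref{thm:N} in Section~\ref{sec:N}.

\begin{remark}
Where Ahlberg quotes Anscombe's theorem, its functional version, Wald's identities and the i.i.d.\ law of the iterated logarithm, we quote the two classical martingale theorems in Lemma~\ref{lma:classical}. His method also gives formulas for $\mu$ and $\sigma$ in terms of one regeneration block, weaker moment conditions for some graphs and endpoints, further properties of the time constant, and a coupling with a 0--1 law. We do not treat those results.
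\end{remark}

\section{Almost additive behaviour}\label{sec:additive}

Let \emph{block $n$} consist of the edges of $\G_n$ and the edges between levels $n$ and $n+1$. Write $\omega_n$ for the vector of their weights, $W_n$ for the sum of these weights, and $w:=\E[W_0]$. We work on the product space of the i.i.d.\ sequence $\{\omega_n\}_{n\in\Z}$, on which the shift $(\theta\omega)_n=\omega_{n+1}$ is measure preserving and ergodic. Let $\E_n$ denote conditional expectation given $\{\omega_k\}_{k<n}$, and note that $(\E_nX)\circ\theta=\E_{n+1}(X\circ\theta)$.

Fix an integer $\rho$ such that $I$ lies strictly between levels $-\rho$ and $\rho$, and let $W_I$ be the total weight of the slab $[-\rho,\rho]$.

\subsection{Travel times between levels}

For $a\leq b$, set $T_{a,b}:=T(\Vb_a,\Vb_b)$. Every path from $\Vb_a$ to $\Vb_b$ contains one whose inner vertices lie strictly between these levels. Hence $T_{a,b}$ is a function of $\omega_a,\ldots,\omega_{b-1}$.

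\begin{lma}\label{lma:cut}
For all $a\leq b\leq c$ and $n\geq0$,
\begin{gather}
0\,\leq\,T_{a,c}-T_{a,b}-T_{b,c}\,\leq\,W_b,\label{eq:cut}\\
|T(I,v_{n,i})-T_{0,n}|\,\leq\,W_I+W_n.\label{eq:ends}
\end{gather}
\end{lma}

\begin{proof}
A path from $\Vb_a$ to $\Vb_c$ can be split at a visit to $\Vb_b$. Conversely, a path from $\Vb_a$ to $\Vb_b$ and a path from $\Vb_b$ to $\Vb_c$ can be linked inside the connected graph $\G_b$, at cost at most $W_b$. This gives~\eqref{eq:cut}. For~\eqref{eq:ends}, move the starting point of a path inside the slab $[-\rho,\rho]$, and its endpoint inside $\G_n$.
\end{proof}

Since $T_{k,k+1}\leq W_k$, it follows from~\eqref{eq:cut} that
\begin{equation}\label{eq:crude}
T_{0,n}\,\leq\,2(W_0+\ldots+W_{n-1}),
\end{equation}
so travel times have every moment that the weights have.

\subsection{The martingale}

By a \emph{stationary martingale} we mean a sequence
$$
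M_n=\sum_{k=0}^{n-1}D\circ\theta^k,\qquad\text{where }D\in L^2,\quad\E_1D=D,\quad\E_0D=0.
$$
Its increments form a stationary ergodic sequence of martingale differences, and $\E[M_n^2]=n\E[D^2]$. We state the construction for a general family, in order to use it again for geodesics. The main case is $F_{a,b}=T_{a,b}$ and $Z_b=W_b$.

\begin{prop}\label{prop:mart}
For integers $a\leq b$, let $F_{a,b}\in L^2$ be a function of $\omega_a,\ldots,\omega_{b-1}$, with $F_{a,b}\circ\theta=F_{a+1,b+1}$. Suppose that
$$
\delta(a,b,c):=F_{a,c}-F_{a,b}-F_{b,c}
$$
satisfies $|\delta(a,b,c)|\leq Z_b$ for all $a\leq b\leq c$, where $Z_b=Z_0\circ\theta^b\in L^2$. Then there is a stationary martingale such that, almost surely, for all $n\geq0$,
\begin{equation}\label{eq:mart}
\big|M_n-(F_{0,n}-\E F_{0,n})\big|\;\leq\;Z_0+\E Z_0+\E_0Z_0+\E_nZ_n.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal C_n$ be the set of variables in $L^2$ that satisfy~\eqref{eq:mart} in place of $M_n$. It is closed and convex, and therefore weakly closed. For $a\leq0\leq n\leq c$, independence of the blocks gives
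\begin{align*}
\E_nF_{a,c}&=F_{a,n}+\E F_{n,c}+\E_n\delta(a,n,c),\\
\E_0F_{a,c}&=F_{a,0}+\E F_{0,c}+\E_0\delta(a,0,c).
\end{align*}
Subtract, and use $F_{a,n}-F_{a,0}=F_{0,n}+\delta(a,0,n)$ and $F_{0,c}-F_{n,c}=F_{0,n}+\delta(0,n,c)$. The four error terms are bounded by the four terms on the right of~\eqref{eq:mart}, so
\begin{equation}\label{eq:key}
(\E_n-\E_0)F_{a,c}\in\mathcal C_n\qquad\text{whenever }a\leq0\leq n\leq c.
\end{equation}
Taking $n=1$ and shifting, we find a constant $C_0$ such that
\begin{equation}\label{eq:bounded}
\big\|(\E_{k+1}-\E_k)F_{a,c}\big\|_2\leq C_0\qquad\text{whenever }a\leq k<c.
\end{equation}

To make the increments stationary, we average over the position of $[a,c]$. Put
$$
H_m:=\frac1m\sum_{j=1}^mF_{-j,\,2m-j}\qquad\text{and}\qquad D_k^m:=(\E_{k+1}-\E_k)H_m.
$$
By~\eqref{eq:bounded}, $\|D_0^m\|_2\leq C_0$. So along a subsequence $D_0^m$ converges weakly in $L^2$ to some $D$, and the linear conditions $\E_1D=D$ and $\E_0D=0$ pass to the limit. For $k\geq0$ and $m\geq k+2$, the variable
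$$
D_k^m\circ\theta-D_{k+1}^m\;=\;\frac1m(\E_{k+2}-\E_{k+1})(F_{0,2m}-F_{-m,m})
$$
has norm at most $2C_0/m$, again by~\eqref{eq:bounded}. By induction on $k$, it follows that $D_k^m\to D\circ\theta^k$ weakly along the same subsequence. Thus $M_n:=\sum_{k=0}^{n-1}D\circ\theta^k$ is the weak limit of $(\E_n-\E_0)H_m$. For $m\geq n$ the latter variable lies in $\mathcal C_n$, by~\eqref{eq:key} and convexity. Hence $M_n\in\mathcal C_n$.
\end{proof}

\section{Asymptotics of travel times}\label{sec:limits}

We will use that identically distributed variables $Y_n$ with $\E|Y_0|^r<\infty$ satisfy
\begin{equation}\label{eq:BC}
Y_n=o(n^{1/r})\quad\text{almost surely}.
\end{equation}
This is the first Borel--Cantelli lemma, and needs no independence. Since the weight distribution is not a point mass, we may fix $0\leq s_1<s_2\leq s_3<\infty$ such that both $\{\tau_e\leq s_1\}$ and $\{s_2\leq\tau_e\leq s_3\}$ have positive probability. We call the edge $e$ \emph{fast} in the first case, and \emph{slow} in the second.

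\subsection{Point-wise limit theorems}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:LLN}}]
Fix $L\geq1$. For $kL\leq n<(k+1)L$, repeated use of~\eqref{eq:cut} gives
$$
\sum_{j=0}^{k-1}T_{jL,(j+1)L}\;\leq\;T_{0,n}\;\leq\;T_{0,(k+1)L}\;\leq\;\sum_{j=0}^{k}\big(T_{jL,(j+1)L}+W_{jL}\big).
$$
Both sums have i.i.d.\ integrable terms. By the strong law, almost surely, for every $L$,
$$
\frac{\E T_{0,L}}{L}\;\leq\;\liminf_{n\to\infty}\frac{T_{0,n}}n\;\leq\;\limsup_{n\to\infty}\frac{T_{0,n}}n\;\leq\;\frac{\E T_{0,L}+w}{L}.
$$
Since $w/L\to0$, the ratio $T_{0,n}/n$ converges almost surely to a constant $\mu$, and
\begin{equation}\label{eq:mean}
0\,\leq\,\mu L-\E T_{0,L}\,\leq\,w\qquad\text{for all }L.
\end{equation}
We have $\mu\geq\E T_{0,1}>0$, since with positive probability all edges of block $0$ are slow. By~\eqref{eq:ends} and~\eqref{eq:BC}, also $T(I,v_{n,i})/n\to\mu$ almost surely.

Suppose that $\E[\tau_e^r]<\infty$. By~\eqref{eq:ends} and~\eqref{eq:crude}, $T(I,v_{n,i})\leq W_I+2\sum_{k=0}^nW_k$. By Jensen's inequality, $(T(I,v_{n,i})/n)^r$ is therefore at most a constant times $W_I^r+\frac1{n+1}\sum_{k=0}^nW_k^r$. Averages of identically distributed integrable variables are uniformly integrable, and the remaining assertions follow.
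\end{proof}

For the rest of the section, assume that $\E[\tau_e^2]<\infty$. Apply Proposition~\ref{prop:mart} with $F_{a,b}=T_{a,b}$ and $Z_b=W_b$, and define $\sigma:=\|D\|_2$. Since $\E_nW_n=w$, we obtain from~\eqref{eq:mart} and~\eqref{eq:mean} that
\begin{equation}\label{eq:close}
|T_{0,n}-\mu n-M_n|\;\leq\;W_0+4w\qquad\text{for all }n\geq0,\text{ almost surely}.
\end{equation}
Together with~\eqref{eq:ends} and~\eqref{eq:BC}, this shows that
\begin{equation}\label{eq:approx}
T(I,v_{n,i})=\mu n+M_n+\epsilon_n,\quad\text{where }\sup_n\|\epsilon_n\|_2<\infty\text{ and }\epsilon_n=o(\sqrt n)\text{ almost surely}.
\end{equation}

\begin{lma}\label{lma:sigma}
$\sigma>0$.
\end{lma}

\begin{proof}
Let $d_n\geq n$ be the graph distance between $\Vb_0$ and $\Vb_n$, and $q$ the number of edges in a block. With positive probability all edges in blocks $0,\ldots,n-1$ are fast, and then $T_{0,n}\leq s_1d_n$. With positive probability they are all slow, and then $T_{0,n}\geq s_2d_n$. In both cases $W_0\leq qs_3$. If $\sigma=0$, then $M_n=0$, and~\eqref{eq:close} gives $(s_2-s_1)d_n\leq2(qs_3+4w)$. This fails for large $n$.
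\end{proof}

We now quote two classical results. Part \emph{a)} is \citet[Theorem 18.3]{billingsley99}, and part \emph{b)} is due to \citet{stout70}.

\begin{lma}\label{lma:classical}
Let $\{D_k\}_{k\in\Z}$ be a stationary ergodic sequence of martingale differences with $\E[D_0^2]=\sigma^2\in(0,\infty)$, and let $M_n=D_0+\ldots+D_{n-1}$. Then
\begin{enumerate}[\quad a)]
\item $\{M_{\lfloor nt\rfloor}/(\sigma\sqrt n)\}_{t\geq0}$ converges in distribution to standard Brownian motion, in the Skorohod $J_1$-topology on $D[0,\infty)$;
\item $\limsup_{n\to\infty}M_n/(\sigma\sqrt{2n\log\log n})=1$ almost surely.
\end{enumerate}
\end{lma}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:LLNCLT}}]
Combine~\eqref{eq:approx} with part \emph{a)} of Lemma~\ref{lma:classical} at $t=1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:LIL}}]
Let $a_n=\sigma\sqrt{2n\log\log n}$. By~\eqref{eq:approx}, it suffices to consider $x_n=M_n/a_n$. Part \emph{b)} of Lemma~\ref{lma:classical}, applied to $M_n$ and $-M_n$, shows that the upper and lower limits of $x_n$ are $1$ and $-1$. Moreover, by~\eqref{eq:BC},
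$$
x_{n+1}-x_n\;=\;\frac{D\circ\theta^n}{a_{n+1}}+x_n\Big(\frac{a_n}{a_{n+1}}-1\Big)\;\to\;0\quad\text{almost surely}.
$$
So every point of $[-1,1]$ is a limit point.
\end{proof}

\subsection{The functional limit theorem}

\begin{thm}[Donsker theorem]\label{thm:Donsker}
If $\E[\tau_e^2]<\infty$, then the process
$$
\frac{T(I,v_{\lfloor nt\rfloor,i})-\mu\lfloor nt\rfloor}{\sigma\sqrt n},\qquad t\geq0,
$$
converges in distribution to standard Brownian motion, in the $J_1$-topology on $D[0,\infty)$.
\end{thm}

\begin{proof}
By~\eqref{eq:approx}, $\max_{k\leq bn}|\epsilon_k|/\sqrt n\to0$ almost surely, for every $b>0$. The difference between this process and the one in part \emph{a)} of Lemma~\ref{lma:classical} therefore tends to zero uniformly on compact intervals.
\end{proof}

\section{Second differences of mean and variance}\label{sec:moments}

For Theorem~\ref{thm:moments} we need to know that the two ends of a long geodesic hardly interact. This follows from the presence of one forced vertex between them. The event used to force it is a variant of the regenerative event of \citet[Section 2]{A15}.

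Note first that geodesics exist almost surely, without any moment condition. Indeed, $T_{0,n}\geq\sum_{k=0}^{n-1}T_{k,k+1}\to\infty$, and likewise $T_{-n,0}\to\infty$, so only finitely many self-avoiding paths compete in the definition of $T(U,V)$. Every subpath of a geodesic is a geodesic between its endpoints.

\begin{lma}\label{lma:gate}
There are an integer $\ell$, a vertex $p$ strictly between levels $0$ and $\ell$, and an event $A$ of positive probability, determined by the weights in the slab $[0,\ell]$, with the following property. On $A$, every geodesic from a vertex at level at most $0$ to a vertex at level at least $\ell$ visits $p$.
\end{lma}

\begin{proof}
Choose an integer $h>2K(s_1+s_3)/(s_2-s_1)$, and set $\ell=2h$. Let $\gamma=(z_0,\ldots,z_d)$ be a path from $\Vb_0$ to $\Vb_\ell$ with fewest edges. It stays in the slab $[0,\ell]$, meets each of its levels, and realises the graph distance between any two of its own vertices. Also $d\geq2h$. Let $p=z_h$, and let $A$ be the event that the edges of $\gamma$ are fast and all other edges of the slab are slow.

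Assume that $A$ occurs. A geodesic as in the statement contains a subpath $\pi$ from $\Vb_0$ to $\Vb_\ell$ inside the slab. Consider a piece of $\pi$, from $x$ to $y$, that has $m\geq1$ edges, none of them in $\gamma$. Then $T(x,y)\geq s_2m$. The vertices $x$ and $y$ cannot both lie on $\gamma$, since following $\gamma$ would cost at most $s_1m$. In any case, each of them can be joined to $\gamma$ by at most $K$ edges within its own level, and the two vertices reached are at graph distance at most $m+2K$. Hence
$$
s_2m\;\leq\;T(x,y)\;\leq\;2Ks_3+(m+2K)s_1,
$$
and so $m<h$.

It follows that $\pi$ consists of fewer than $h$ edges, then a subpath of $\gamma$ from some $z_j$ to some $z_k$, and then fewer than $h$ further edges. The graph distance from $\Vb_0$ to $z_j$ is $j$, and that from $z_k$ to $\Vb_\ell$ is $d-k$. Thus $j<h\leq d-h<k$, and $\pi$ visits $z_h$.
\end{proof}

Call the slab $[k,k+\ell]$ a \emph{gate} if $\theta^k\omega\in A$. Disjoint slabs are gates independently of each other, so
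\begin{equation}\label{eq:nogate}
P\big([a,a+n]\text{ contains no gate}\big)\;\leq\;\big(1-P(A)\big)^{\lfloor n/(\ell+1)\rfloor}.
\end{equation}
Suppose that $[a,b]$ contains a gate, that the finite sets $U,U'$ lie at levels at most $a$, and that $V,V'$ lie at levels at least $b$. If $p'$ is the forced vertex of the gate, then $T(U,V)=T(U,p')+T(p',V)$, and similarly for the other three pairs. Therefore
\begin{equation}\label{eq:four}
T(U,V)+T(U',V')\;=\;T(U,V')+T(U',V).
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:moments}}]
Write $v_n=v_{n,i}$, and let $f(n)$ and $g(n)$ be the mean and variance of $X:=T(I,v_n)$. The idea is to pass from $n$ to $n+2$ by adding one level at each end. Let $I'$ be the translate of $I$ by one level to the left, and define $\xi$, $\eta$ and $\zeta$ by
$$
T(I',v_n)=X+\xi,\qquad T(I,v_{n+1})=X+\eta,\qquad T(I',v_{n+1})=X+\xi+\eta+\zeta.
$$
The first two of these travel times are distributed as $T(I,v_{n+1})$, and the third as $T(I,v_{n+2})$. Hence, under the respective moment conditions,
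\begin{align}
f(n+2)-2f(n+1)+f(n)&=\E\zeta,\label{eq:f}\\
g(n+2)-2g(n+1)+g(n)&=2\Cov(\xi,\eta)+2\Cov(\zeta,X+\xi+\eta)+\Var(\zeta).\label{eq:g}
\end{align}
We show that the right-hand sides are exponentially small.

Let $n$ be large, set $m=\lfloor n/2\rfloor$, and put
$$
\xi':=T(I',\Vb_m)-T(I,\Vb_m),\qquad\eta':=T(\Vb_m,v_{n+1})-T(\Vb_m,v_n).
$$
A path to $\Vb_m$ may be stopped at its first visit there. So $\xi'$ is a function of $\{\omega_k\}_{k<m}$ and $\eta'$ is a function of $\{\omega_k\}_{k\geq m}$, and the two are independent. Let $B$ be the event that at least one of the slabs $[\rho+1,m]$ and $[m,n-1]$ contains no gate. Outside $B$, identity~\eqref{eq:four} gives $\zeta=0$, $\xi=\xi'$ and $\eta=\eta'$.

Moving endpoints as in Lemma~\ref{lma:cut}, we always have $|\xi|,|\xi'|\leq W_I$, $|\zeta|\leq2W_I$, and $|\eta|,|\eta'|\leq W_n+W_{n+1}$. Consequently,
$$
|\zeta|,\;|\xi-\xi'|,\;|\eta-\eta'|\;\leq\;2(W_I+W_n+W_{n+1})\,\mathbf 1_B.
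$$
The two factors on the right depend on disjoint sets of edges, and $P(B)$ is exponentially small by~\eqref{eq:nogate}. So the three variables on the left are exponentially small in $L^1$ in case \emph{a)}, and in $L^2$ in case \emph{b)}. This settles~\eqref{eq:f}. For~\eqref{eq:g}, independence of $\xi'$ and $\eta'$ gives
$$
\Cov(\xi,\eta)=\Cov(\xi-\xi',\eta)+\Cov(\xi',\eta-\eta').
$$
All variables involved have $L^2$-norm $O(n)$, so the Cauchy--Schwarz inequality shows that every term on the right of~\eqref{eq:g} is exponentially small.

Summing twice, we see that a sequence with exponentially small second differences is an affine function of $n$ plus an exponentially small error. The slope of $f$ is $\mu$ by Theorem~\ref{thm:LLN}. The slope of $g$ is $\sigma^2$ by~\eqref{eq:approx}, since $\Var(M_n)=\sigma^2n$.
\end{proof}

\section{Length of geodesics}\label{sec:N}

Let $R_b$ be the least $R$ such that both $[b-R,b]$ and $[b,b+R]$ contain a gate. Then $R_b=R_0\circ\theta^b$, and $R_0$ has finite moments of all orders by~\eqref{eq:nogate}. These variables take over the role of the $W_b$. We need three observations.

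First, \eqref{eq:four} holds for $N$ under the same conditions. Indeed, a geodesic from $U$ to $V$ splits at $p'$ into geodesics from $U$ to $p'$ and from $p'$ to $V$, and any two such geodesics concatenate to a path of weight $T(U,V)$. Thus $N(U,V)=N(U,p')+N(p',V)$.

Second, a geodesic with both endpoints in $[a,b]$ stays strictly between levels $a-R_a$ and $b+R_b$. Otherwise it would cross a gate twice, and so visit a vertex twice. Hence
\begin{equation}\label{eq:size}
N(U,V)\;\leq\;K(b-a+R_a+R_b)\qquad\text{for $U$ and $V$ in the slab }[a,b].
\end{equation}

Third, a shortest geodesic to a level $\Vb_b$ meets that level only at its endpoint. In particular, $N_{a,b}:=N(\Vb_a,\Vb_b)$ is a function of $\omega_a,\ldots,\omega_{b-1}$, and $b-a\leq N_{a,b}\leq K(b-a)$.

\begin{lma}\label{lma:cutN}
Let $Y:=K(2\rho+R_{-\rho}+R_\rho)$. Almost surely, for all $a\leq b\leq c$ and $n\geq\rho$,
$$
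|N_{a,c}-N_{a,b}-N_{b,c}|\leq2KR_b\qquad\text{and}\qquad|N(I,v_{n,i})-N_{0,n}|\leq2Y+2KR_n.
$$
\end{lma}

\begin{proof}
By~\eqref{eq:four}, the first expression is unchanged if $a$ is replaced by $\max(a,b-R_b)$, and then $c$ by $\min(c,b+R_b)$. After this, both $N_{a,c}$ and $N_{a,b}+N_{b,c}$ lie in $[0,2KR_b]$.

Similarly, $N(I,\Vb_n)-N_{0,n}$ is unchanged if $n$ is replaced by $\min(n,\rho+R_\rho)$. After this, both terms lie in $[0,Y]$, by the second and third observations. It remains to bound $N(I,v_{n,i})-N(I,\Vb_n)$. If $n-R_n\geq\rho$, then~\eqref{eq:four} lets us replace $I$ by $\Vb_{n-R_n}$, after which both terms lie in $[0,2KR_n]$ for the same reason. If $n-R_n<\rho$, then both terms lie in $[0,Y+2KR_n]$ by~\eqref{eq:size}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:N}}]
Define $X,\xi,\eta,\zeta,\xi',\eta'$ as in the proof of Theorem~\ref{thm:moments}, with $N$ in place of $T$. Identities~\eqref{eq:f} and~\eqref{eq:g} still hold, $\xi'$ and $\eta'$ are independent by the third observation, and $\zeta$, $\xi-\xi'$ and $\eta-\eta'$ vanish outside $B$ by the first. By~\eqref{eq:size}, all these variables have $L^4$-norm $O(n)$. The three that vanish outside $B$ therefore have $L^2$-norm $O(nP(B)^{1/4})$, which is exponentially small. As before, the mean and variance of $N(I,v_{n,i})$ are affine in $n$ up to exponentially small errors. Let $\mu_N$ be the slope of the mean. By Lemma~\ref{lma:cutN}, $\E N_{0,n}=\mu_Nn+O(1)$, and so $\mu_N\geq1$.

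Apply Proposition~\ref{prop:mart} with $F_{a,b}=N_{a,b}$ and $Z_b=2KR_b$. Call the resulting martingale $M'_n$, and set $\sigma_N:=\|M_1'\|_2$. Since $\E_nZ_n=(\E_0Z_0)\circ\theta^n$, it follows from~\eqref{eq:mart} and Lemma~\ref{lma:cutN} that there is a variable $Y'\in L^2$ with
$$
|N(I,v_{n,i})-\mu_Nn-M'_n|\;\leq\;Y'+Y'\circ\theta^n\qquad\text{for all }n\geq\rho.
$$
By~\eqref{eq:BC}, the analogue of~\eqref{eq:approx} holds. This identifies the slope of the variance as $\sigma_N^2$, and proves the assertion for $\sigma_N=0$. If $\sigma_N>0$, the proofs of Theorems~\ref{thm:LLNCLT}, \ref{thm:LIL} and~\ref{thm:Donsker} apply unchanged. Finally, $M'_n/n\to0$ almost surely by the ergodic theorem, and $N(I,v_{n,i})/n$ is bounded in every $L^r$ by~\eqref{eq:size}. This gives the analogue of Theorem~\ref{thm:LLN}.
\end{proof}

\end{document}
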